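\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=3cm]{geometry}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{notations}[definition]{Notations}
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem*{maintheorem}{Main Theorem}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Img}{Im}
\newcommand{\init}{\mathrm{in}}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\mm}{\mathfrak m}
\newcommand{\la}{\longrightarrow}

\title{A short proof of the flatness criterion for $N$-fiber-full modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

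\begin{document}

\begin{abstract}
Yu proved that an $A$-module $M$ is $N$-fiber-full up to $h$ exactly when the
modules $\Ext^i_A(M,N)$ with $i\le h-1$ are flat over $K[t]$. We obtain both
implications from one commutative diagram, which computes the kernels of the
maps in the definition. The same computation measures how much local
cohomology grows under a Gr\"obner degeneration.
\end{abstract}

\maketitle

\section{Introduction}

We fix a field $K$, a Noetherian flat $K[t]$-algebra $A$, and two finitely
generated $A$-modules $M$ and $N$, both flat over $K[t]$. All three are graded,
and the gradings respect multiplication: $A$ is a $\Z$-graded ring with
$K\subseteq A_0$ and $t$ homogeneous of positive degree, and $M$, $N$ are graded
$A$-modules. (This compatibility is implicit in \cite{Yu}, and the theorem below
is false without it: see Example~\ref{ex}. Remark~\ref{general} gives the
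statement that holds with no grading.)

Fiber-full modules were defined by Varbaro \cite{Var} in order to reprove the
theorem of Conca and Varbaro on square-free Gr\"obner degenerations \cite{CV}.
Yu \cite{Yu} extended the notion as follows.

\begin{definition}
For $i\in\Z$ and $m\ge1$, let
$$\rho^i_m\colon\Ext^i_A(M/tM,N)\la\Ext^i_A(M/t^mM,N)$$
be induced by the projection $M/t^mM\to M/tM$. Given $h\in\Z$, the module $M$ is
called \textsl{\textbf{$N$-fiber-full up to $h$}} if $\rho^i_m$ is injective
whenever $i\le h$ and $m\ge1$.
\end{definition}

The purpose of this note is a short proof of \cite[Theorem 2.10]{Yu}.

\begin{maintheorem}[cf.\ Theorem~\ref{main}]
For every $h\in\Z$, the module $M$ is $N$-fiber-full up to $h$ if and only if
$\Ext^i_A(M,N)$ is a flat $K[t]$-module for every $i\le h-1$.
\end{maintheorem}

The only earlier proof we know in this generality is Yu's. There the ``if'' part
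is a diagram chase. For the ``only if'' part, Yu proves flatness over every
$K[t]/(t^m)$, using Rees's lemma, the local flatness criterion and nested
inductions, and then returns to $K[t]$ by induction on $h$ and Krull's
intersection theorem. Related results of Koll\'ar and Kov\'acs \cite{KK} and of
Cid-Ruiz \cite{CR}, over more general bases, also pass through Artinian quotients
of the base.

The closest short argument is due to Ma and Quy \cite[Proposition 3.3]{MQ}. For a
regular element $x$ of a local ring $(R,\mm)$, they show that all the maps
$H^i_\mm(R/x^mR)\to H^i_\mm(R/xR)$ are onto if and only if $x$ acts surjectively
on every $H^i_\mm(R)$. Under local duality, this corresponds to the case where
$M$ is cyclic, $N$ is a canonical module and $i$ is unrestricted. Their proof
starts from an inductive lemma of Horiuchi, Miller and Shimomoto
\cite[Lemma 3.2]{HMS}, takes a direct limit over $m$, computes it with a spectral
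sequence, and identifies the maps into the limit with connecting homomorphisms.

Our proof needs no induction, limit or change of rings. We fix $i$ and $m$ and
read off the kernel of $\rho^{i+1}_m$ from long exact sequences: with
$E=\Ext^i_A(M,N)$,
$$\Ker\rho^{i+1}_m\cong\frac{(0:_Et^{m-1})+tE}{tE}.$$
So these maps are injective for all $m$ exactly when the $t$-power torsion of $E$
lies in $tE$, and in a Noetherian module this happens only when that torsion is
zero.

The tools are familiar. The formula rests on the classical factorization of a
Bockstein homomorphism (see \cite{SW} for Bocksteins in commutative algebra).
Dao, De Stefani and Ma \cite[Section 3.1]{DDM} play a high power of $x$ against
the condition of Ma and Quy in a similar way, for the first nonzero local
cohomology module when it has finite length. Testing flatness on $t$ alone by
means of the grading is standard, and is done in \cite{Yu} and in
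\cite[Section 6]{DMN}.

Section 2 contains the whole proof. Section 3 gives two further consequences of
the formula.

\section{Properties of $N$-fiber-full modules and the main theorem}

This section uses only the long exact sequence of $\Ext$, its naturality, and the
fact that flat means torsion-free over a principal ideal domain.

\begin{notations}
For $i\in\Z$ we write
$$E^i=\Ext^i_A(M,N),\qquad T^i=\bigcup_{k\ge0}(0:_{E^i}t^k).$$
All $\Ext$ modules of negative index are zero.
\end{notations}

\begin{remark}\label{graded}
The $A$-module $E^i$ is finitely generated, and it is flat over $K[t]$ if and
only if $T^i=0$.
\end{remark}

\begin{proof}
Resolving $M$ by finitely generated graded free modules shows that $E^i$ is
finitely generated and graded. Every nonzero element of $K[t]$ has the form
$t^kg$ with $g(0)\ne0$. If $0\ne x\in E^i$, then $gx\ne0$, because its component
of lowest degree is $g(0)$ times that of $x$. Hence $T^i$ is the whole
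$K[t]$-torsion submodule of $E^i$.
\end{proof}

\begin{lemma}\label{kernel}
For all $i\in\Z$ and $m\ge1$,
$$\Ker\rho^{i+1}_m\cong\big((0:_{E^i}t^{m-1})+tE^i\big)/tE^i.$$
\end{lemma}

\begin{proof}
Since $M$ is flat over $K[t]$, multiplication by $t$ is injective on $M$. So we
have a commutative diagram with exact rows, whose vertical maps are the
projections:
$$\xymatrix@C=2.4em{
0\ar[r]&M\ar[r]^{\cdot t}\ar[d]^{\pi}&M\ar[r]\ar[d]&M/tM\ar[r]\ar@{=}[d]&0\\
0\ar[r]&M/t^{m-1}M\ar[r]^-{\cdot t}&M/t^mM\ar[r]&M/tM\ar[r]&0.
}$$
Apply $\Ext_A(-,N)$, and let $\delta$ and $\partial$ be the connecting maps into
$\Ext^{i+1}_A(M/tM,N)$ given by the upper and the lower row. By naturality,
$\partial=\delta\circ\pi^*$. The long exact sequences of the lower row, of the
upper row, and of
$0\to M\xrightarrow{\cdot t^{m-1}}M\xrightarrow{\pi}M/t^{m-1}M\to0$ give,
respectively,
$$\Ker\rho^{i+1}_m=\Img\partial,\qquad \Ker\delta=tE^i,\qquad
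\Img\pi^*=0:_{E^i}t^{m-1}.$$
Thus $\Ker\rho^{i+1}_m=\delta(0:_{E^i}t^{m-1})$, and the formula follows because
$\Ker\delta=tE^i$.
\end{proof}

\begin{theorem}\label{main}
For every $h\in\Z$, the module $M$ is $N$-fiber-full up to $h$ if and only if
$\Ext^i_A(M,N)$ is a flat $K[t]$-module for every $i\le h-1$.
\end{theorem}

\begin{proof}
By Lemma~\ref{kernel}, $M$ is $N$-fiber-full up to $h$ if and only if
$T^i\subseteq tE^i$ for every $i\le h-1$. By Remark~\ref{graded}, it remains to
see that $T^i\subseteq tE^i$ forces $T^i=0$. Since $tx\in T^i$ implies
$x\in T^i$, the inclusion gives $T^i=tT^i$. As $A$ is Noetherian, $T^i$ is
finitely generated, so some power $t^k$ kills it. Therefore $T^i=t^kT^i=0$.
\end{proof}

\section{Applications}

We now record what the argument gives beyond Theorem~\ref{main}.

\begin{remark}\label{general}
The proof treats each $i$ separately, never uses the flatness of $A$ or $N$, and
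uses the grading only to identify $T^i$ with the $K[t]$-torsion of $E^i$. So let
$t$ be an element of any Noetherian ring $A$, and let $M$, $N$ be finitely
generated $A$-modules with $t$ a nonzerodivisor on $M$. Then, for each $i$,
$$\rho^{i+1}_m\text{ is injective for all }m\ge1\iff
t\text{ is a nonzerodivisor on }\Ext^i_A(M,N).$$
For a $K[t]$-algebra $A$, the right side is equivalent to flatness as soon as
$\Ext^i_A(M,N)$ is a graded $K[t]$-module. The same holds if $A$ is local and $t$
lies in its maximal ideal, since every $g\in K[t]$ with $g(0)\ne0$ is then a unit
of $A$.
\end{remark}

\begin{corollary}\label{stable}
If $t^kT^i=0$ and $m>k$, then $\Ker\rho^{i+1}_m\cong T^i/tT^i$. In particular,
$E^i$ is flat over $K[t]$ if and only if this single map $\rho^{i+1}_m$ is
injective.
\end{corollary}

\begin{proof}
In Lemma~\ref{kernel} we have $0:_{E^i}t^{m-1}=T^i$ and $T^i\cap tE^i=tT^i$. As
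before, $T^i=tT^i$ only if $T^i=0$.
\end{proof}

\begin{example}\label{ex}
Take $A=K[t,x]$, $M=A/(x)$ and $N=A/(x-f)$ with $0\ne f\in K[t]$. Then
$M\cong N\cong K[t]$ as $K[t]$-modules, $E^1\cong K[t]/(f)$, and $E^i=0$ for
$i\ne1$.
\begin{itemize}
\item Let $f=t^k$ with $k\ge1$, and put $\deg t=1$, $\deg x=k$. By
Lemma~\ref{kernel}, $\rho^2_m$ is injective exactly for $m\le k$. So the bound
in Corollary~\ref{stable} is sharp.
\item Let $f=t-1$. Every $T^i$ is zero, so $M$ is $N$-fiber-full up to every $h$
by Remark~\ref{general}, although $E^1$ is not flat. Hence it is not enough in
Theorem~\ref{main} to give $A$, $M$ and $N$ unrelated gradings as $K[t]$-modules.
\end{itemize}
\end{example}

\begin{notations}
Let $I$ be a homogeneous ideal of $R=K[X_1,\dots,X_n]$, let
$\mm=(X_1,\dots,X_n)$ and let $w\in\N^n$. Put $P=R[t]$ and $S=P/\hom_w(I)$, where
$\hom_w(I)$ is the $w$-homogenization of $I$. Then $S$ is flat over $K[t]$, with
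$S/tS\cong R/\init_w(I)$ and $S/(t-1)S\cong R/I$ \cite[Theorem 15.17]{Eis}. We
bigrade $P$ by $\deg X_l=(1,w_l)$ and $\deg t=(0,1)$, and take $A=N=P$ and $M=S$,
graded by the second degree. A subscript $j$ refers to the first degree.
\end{notations}

The next statement is a quantitative form of the case $N=P$ of
\cite[Corollary 3.2]{Yu}. The dimension count is the one used there, which Yu
takes from \cite{Var}; Corollary~\ref{stable} identifies its error terms.

\begin{corollary}
Fix $i\in\Z$. For all large $m$ and all $j\in\Z$,
\begin{multline*}
\dim_KH^{n-i}_\mm(R/\init_w(I))_{-j-n}-\dim_KH^{n-i}_\mm(R/I)_{-j-n}\\
=\dim_K(\Ker\rho^{i+1}_m)_j+\dim_K(\Ker\rho^{i+2}_m)_j.
\end{multline*}
\end{corollary}

\begin{proof}
The finitely generated graded $K[t]$-module $E^i_j$ is the direct sum of a free
module of rank $a_{i,j}$ and of $b_{i,j}$ modules of the form $K[t]/(t^k)$ with
$k\ge1$. The isomorphism in Corollary~\ref{stable} preserves the first degree, so
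$b_{i,j}=\dim_K(\Ker\rho^{i+1}_m)_j$ for large $m$, and likewise for $i+1$.

For $c\in\{0,1\}$ put $S_c=S/(t-c)S$. By Rees's lemma \cite[Lemma 3.1.16]{BH} we
have $\Ext^{i+1}_P(S_c,P)\cong\Ext^i_R(S_c,R)$, so multiplication by $t-c$ on $S$
yields an exact sequence, homogeneous for the first degree,
$$0\la E^i/(t-c)E^i\la\Ext^i_R(S_c,R)\la 0:_{E^{i+1}}(t-c)\la0.$$
Hence $\dim_K\Ext^i_R(S_c,R)_j$ is $a_{i,j}$ for $c=1$ and
$a_{i,j}+b_{i,j}+b_{i+1,j}$ for $c=0$. By graded local duality
\cite[Theorem 3.6.19]{BH}, this dimension equals
$\dim_KH^{n-i}_\mm(S_c)_{-j-n}$.
\end{proof}

\end{document}
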